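\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Existence of Smooth Projective Models of $K3$-Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J28; Secondary 11E12, 14C20}

\keywords{$K3$-surface, smooth quartic, projective model, spinor genus, Siegel's formula}


\begin{abstract}
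We determine, up to finitely many Picard lattices, which complex $K3$-surfaces are isomorphic to smooth quartics, or have a smooth projective model of any other given degree. For Picard number at least~$4$ the only obstructions are local, with finitely many exceptions in all degrees together. Every $K3$-surface of Picard number $20$ and discriminant at least $6561$ is a smooth quartic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
All $K3$-surfaces in this paper are complex and projective. A \emph{smooth model of degree $2d$} of a $K3$-surface $X$ is a morphism $X\to\PP^{d+1}$, given by a primitive ample class of square $2d$, which is an embedding if $d\ge2$ and a double covering ramified along a smooth sextic if $d=1$. Thus, $X$ has a smooth model of degree $4$ exactly when it is isomorphic to a smooth quartic in $\PP^3$.

A general polarized $K3$-surface of degree $2d$ has such a model. We are interested in the same question for a \emph{given} surface: which $K3$-surfaces are smooth quartics and, more generally, in which degrees does $X$ have a smooth model? By the work of B.~Saint-Donat~\cite{SD}, the answer depends only on the Picard lattice $\NS(X)$. One needs a lattice point on the hyperboloid $h^2=2d$ that avoids a certain, usually infinite, collection of hyperplanes. The criterion tests each individual class $h$, but it does not tell whether any class passes the test.

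The known results treat particular surfaces or families. For instance, Kummer surfaces embedded as smooth quartics were constructed by Th.~Bauer~\cite{Bauer}. I.~Shimada and T.~Shioda~\cite{SS} found a second smooth quartic model of the Fermat quartic, and K.~Oguiso~\cite{Oguiso} studied quartics that are isomorphic but not projectively equivalent. Closest to our subject is the paper of A.~Degtyarev~\cite{Degtyarev}, who described the models of a surface of Picard number $20$ in terms of the definite lattices $h^\perp$ and classified the smooth quartic models, as well as those of a few other degrees, when the discriminant is small. To our knowledge, the existence problem has remained open for large discriminants, even for quartics of Picard number~$20$.

We use two classical tools. One is Eichler's theorem on indefinite spinor genera, which lets us vary $h^\perp$ without changing $\NS(X)$. The other is Siegel's mean value formula. The idea of deducing from it the existence of a lattice without short vectors is due to J.~H.~Conway and J.~G.~Thompson, see \cite[Chapter~II, \S9]{MH}. For a related use of definite genera and their masses, in counting elliptic fibrations of a $K3$-surface, see D.~Festi and D.~C.~Veniani~\cite{FV}.

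\subsection{Principal results}
Denote by $\rho=\rk\NS(X)$ the Picard number of $X$ and by $\Delta=|\det\NS(X)|$ its \emph{discriminant}. If $X$ has a smooth model of degree $2d$, then $\NS(X)$ contains a primitive vector of square $2d$. This obvious condition turns out to be almost sufficient.

\begin{theorem}\label{th.degree}
There is an absolute constant $c$ with the following property. If $\NS(X)$ contains a primitive vector of square $2d>0$ and $\Delta>cd$, then $X$ has a smooth model of degree $2d$.
\end{theorem}

Theorem~\ref{th.degree} is proved in \S\ref{proof.degree}. The number of lattices of bounded rank and determinant is finite, and a vector of square $4$ in an even lattice is primitive. Hence we obtain the following statement.

\begin{corollary}
Apart from finitely many Picard lattices, a $K3$-surface is isomorphic to a smooth quartic if and only if it carries a divisor of self-intersection~$4$. In particular, with the same exceptions, a quartic with simple singularities is birational to a smooth quartic.
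\end{corollary}

Our principal result is a local--global principle that is uniform in the degree. Let $N$ be the Picard lattice of a $K3$-surface $X$, and let $d\ge1$. We call the pair $(N,d)$ \emph{exceptional} if $N\otimes\Z_p$ contains a primitive vector of square $2d$ for each prime $p$ dividing $\Delta$, and yet $X$ has no smooth model of degree $2d$.

\begin{theorem}\label{th.main}
There are only finitely many exceptional pairs $(N,d)$ with $\rk N\ge4$, and both $d$ and $\Delta$ admit effective bounds for these pairs. In each of the ranks $2$ and $3$, there are infinitely many exceptional pairs.
\end{theorem}

Theorem~\ref{th.main} is proved in \S\ref{proof.main}. For large Picard numbers the local conditions disappear and the bounds become explicit.

\begin{table}[h]
\caption{The constants $b_\rho$}\label{tab.b}
\begin{tabular}{c|cccccc}
\hline
$\rho$&$15$&$16$&$17$&$18$&$19$&$20$\\
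\hline
$b_\rho$&$379$&$294$&$256$&$224$&$193$&$162$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{th.large}
For each $\rho\ge12$ there is an effective constant $b_\rho$ such that a $K3$-surface of Picard number $\rho$ has a smooth model of degree $2d$ whenever $2d\Delta\ge b_\rho^2$. For $\rho\ge15$, one can take the values in Table~\ref{tab.b}. On the other hand, for each $\rho\le11$ and each $d\ge1$, infinitely many Picard lattices of rank $\rho$ contain no vector of square $2d$.
\end{theorem}

Theorem~\ref{th.large} is proved in \S\ref{proof.large}. It shows, for example, that a surface of Picard number $20$ is a smooth quartic if $\Delta\ge6561$, and that it has smooth models of all degrees if $\Delta\ge13122$.

We do not determine the finite lists of exceptions. Also, the constant $c$ in Theorem~\ref{th.degree} is not effective, because the case $\rho=3$ relies on Siegel's lower bound for $L(1,\chi)$.

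\subsection{Contents of the paper}
In \S\ref{sec.prelim} we state the theorems of Eichler and Siegel and derive the estimates for local densities that we need. In \S\ref{sec.models} we recall Saint-Donat's criterion and express the obstructions to smoothness as representation numbers of cosets of a definite lattice. The theorems are proved in \S\ref{sec.proofs}; the main step is Proposition~\ref{prop.key}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Lattices}
A \emph{lattice} is always even and non-degenerate. It is \emph{hyperbolic} if its positive inertia index is $1$. We write $L^*$ for the dual of $L$, $\ell(L)$ for the minimal number of generators of $L^*/L$, and $L_p=L\otimes\Z_p$. The hyperbolic plane $\mathbf U$ has a basis $u_1,u_2$ with $u_1^2=u_2^2=0$ and $u_1\cdot u_2=1$, and $\langle a\rangle$ is the rank one lattice with a generator of square $a$. An even unimodular $\Z_p$-lattice of rank at least $3$ contains $\mathbf U\otimes\Z_p$.

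We denote by $v_p$ the $p$-adic valuation and by $\omega(D)$ the number of distinct prime divisors of $D$. The \emph{divisibility} $\dv h$ of a vector $h\in L$ is the positive generator of the ideal $h\cdot L$; over $\Z_p$ it is taken to be a power of $p$.

\begin{lemma}\label{lem.det}
Let $N$ be a lattice with $|\det N|=\Delta$, and let $h\in N$ be a primitive vector of square $2d>0$. Put $K=h^\perp$ and $D=|\det K|$. Then
\begin{equation}\label{eq.det}
D=\frac{2d\Delta}{(\dv h)^2}\ge\frac{\Delta}{2d}.
\end{equation}
The index $[N:\Z h\oplus K]$ divides $D$, and $2d$ divides $\Delta D$.
\end{lemma}

\begin{proof}
The map $x\mapsto x\cdot h$ has kernel $K$ and sends $h$ to $2d$, so that the index is $i=2d/\dv h$. The identity $2dD=i^2\Delta$ gives \eqref{eq.det}. Since $h$ is primitive, $N/(\Z h\oplus K)$ embeds in $K^*/K$. Hence $i\mid D$, and $\Delta D=2d(D/i)^2$.
\end{proof}

\subsection{Spinor norms}\label{s.spinor}
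Let $\A$ be the ring of \emph{finite} adeles of $\Q$, and let $V$ be a non-degenerate rational quadratic space. An element $g=(g_p)\in\SO(V)(\A)$ takes a lattice $N$ of full rank in $V$ to the lattice $gN\subset V$ with the localizations $g_pN_p$. Cosets of lattices are transformed in the same way. We denote by $\theta$ the spinor norm, with values in square classes, over $\Q$, $\Q_p$ or $\A$. The following facts are found in \cite[91:6, 92:5, 101:8]{OM}:
\begin{enumerate}
\item[(a)] if $\dim V\ge3$, each element of $\Q_p^\times$ is a spinor norm from $\SO(V\otimes\Q_p)$;
\item[(b)] if $p$ is odd and $L_p$ is unimodular of rank at least $2$, each element of $\Z_p^\times$ is a spinor norm from $\SO(L_p)$;
\item[(c)] if $V$ is indefinite and $\dim V\ge3$, each element of $\Q^\times$ is a spinor norm from $\SO(V)$.
\end{enumerate}

\begin{theorem}[{Eichler, see \cite[104:5]{OM}}]\label{th.Eichler}
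Let $N$ be an indefinite lattice of rank at least $3$, and let $g\in\SO(N\otimes\Q)(\A)$. If $\theta(g_p)=1$ for all $p$, then $gN\cong N$.
\end{theorem}

We need the following standard consequence.

\begin{corollary}\label{cor.local}
Let $N$ be a hyperbolic lattice of rank at least $4$, let $d\ge1$, and let $S$ be a finite set of primes. Assume that a primitive vector $y_p\in N_p$ of square $2d$ is given for every prime $p$. Then there is a primitive vector $h\in N$ of square $2d$ such that $v_p(\dv h)=v_p(\dv y_p)$ for all $p\in S$.
\end{corollary}

\begin{proof}
By the Hasse--Minkowski theorem, there is $h_0\in N\otimes\Q$ of square $2d$. Enlarge $S$ so that $h_0$ is a primitive vector of $N_p$ for $p\notin S$, and let $g_p=1$ for these primes. For $p\in S$, Witt's theorem gives an isometry $g_p$ of $N\otimes\Q_p$ with $g_py_p=h_0$. Since $\dim h_0^\perp\ge3$, by~(a) we can compose $g_p$ with an isometry fixing $h_0$ to achieve $\det g_p=1$ and $\theta(g_p)=1$. The vector $h_0\in gN$ has the required properties, and $gN\cong N$.
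\end{proof}

\subsection{Siegel's formula}\label{s.Siegel}
In the rest of \S\ref{sec.prelim}, $K$ is a negative definite lattice of rank $n\ge2$. We put
\[
D=|\det K|,\qquad q(w)=-\tfrac12w^2,\qquad G=\SO(K\otimes\Q),\qquad c_n=\frac{(2\pi)^{n/2}}{\Gamma(n/2)}.
\]

\begin{definition}
Let $e$ be a positive integer. A coset $C=w_0+K\subset K^*$ is of \emph{level $e$} if $ew_0\in K$ and $q(w_0)\equiv1/e\bmod\Z$.
\end{definition}

For example, $K$ itself is of level $1$. If $C$ is of level $e$, then $Dw_0\in K$ implies $Dw_0^2\in\Z$, so that $e\mid2D$. The function
\[
f(x)=q(w_0+x)-1/e,\qquad x\in K,
\]
is a quadratic polynomial with integer coefficients. Its \emph{local densities} are
\[
\delta_p=\lim_{k\to\infty}p^{-k(n-1)}\,\#\bigl\{x\in K/p^kK\bigm|f(x)\equiv0\bmod p^k\bigr\}.
\]
For $g\in G(\A)$, let $r(gC)$ be the number of vectors $w\in gC$ with $q(w)=1/e$. This is a locally constant function on the compact space $G(\Q)\backslash G(\A)$. We denote by $\bar r(C)$ its mean value with respect to the invariant probability measure.

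\begin{theorem}[Siegel \cite{Siegel}; for cosets, see Weil \cite{Weil} and Shimura \cite{Shimura}]\label{th.Siegel}
For a coset $C$ of level $e$, one has
\[
\bar r(C)=\epsilon_n\,c_n\,e^{1-n/2}\,D^{-1/2}\prod_p\delta_p,
\]
where $\epsilon_2=\frac12$ and $\epsilon_n=1$ for $n\ge3$, and the primes are taken in increasing order.
\end{theorem}

\subsection{Bounds for the mean value}
The first bound holds for all lattices; it is essential that it does not depend on the level.

\begin{lemma}\label{lem.general}
There is an absolute constant $B$ such that
\[
\bar r(C)\le B\,2^{\omega(D)}D^{-3/8}
\]
for each coset $C$ of any level $e$. If we restrict to $n\ge3$, the constant is effective.
\end{lemma}

\begin{proof}
Let $x\in K_p$ and $w=w_0+x$. The vector $ew$ lies in $K_p$, and the derivative of $f$ at $x$ in its direction is $-ew^2=2(1+ef(x))$. Hence, if $f(x)\equiv0\bmod p$, some partial derivative of $f$ at $x$ has valuation at most $v_p(2)$.

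For odd $p$, this means that all zeros of $f\bmod p$ are nonsingular. By Hensel's lemma, $p^{n-1}\delta_p$ is the number of these zeros. Since $f\bmod p$ is a nonzero polynomial of degree at most $2$, we get $\delta_p\le2$.

Let $p=2$ and $k\ge3$. Consider a class in $K_2/4K_2$ on which $f$ is even. The partial derivatives are constant modulo $4$ on this class, and one of them, say $\partial_1f$, has valuation $j\le1$. If two points $x,x'$ of the class differ in the first coordinate only, then $v_2(f(x)-f(x'))=v_2(x_1-x_1')+j$. Thus, given the other coordinates, at most two values of $x_1\bmod2^k$ in the class solve $f\equiv0\bmod2^k$. The total number of solutions is at most $4^n\cdot2^{(k-2)(n-1)}\cdot2$, whence $\delta_2\le8$.

If $p\nmid2D$, then $K_p$ is unimodular, $w_0\in K_p$, and $p\nmid e$. The number of points of a nonsingular affine quadric over $\mathbb F_p$ gives
\[
\delta_p=\begin{cases}
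1-\chi(p)\,p^{-n/2},\quad \chi(p)=\bigl(\frac{(-1)^{n/2}D}{p}\bigr),&\text{if $n$ is even},\\[4pt]
1+\chi(p)\,p^{(1-n)/2},\quad \chi(p)=\bigl(\frac{(-1)^{(n-1)/2}2eD}{p}\bigr),&\text{if $n$ is odd}.
\end{cases}
\]
Let $P=\prod_{p\nmid2D}\delta_p$. If $n\ge4$, then $P\le\zeta(2)$. If $n=2$ or $3$, then $\chi$ is a non-principal real Dirichlet character modulo $8D$, since $-D$ and $-2eD$ are negative and their prime factors divide $2D$. For $n=3$ we have $P\le L(1,\chi)\le2+\log8D$, and for $n=2$ we have $P=L(1,\chi)^{-1}=O(D^{1/8})$ by Siegel's bound, see \cite[Theorem~11.14]{MV}.

In all cases, $\prod_p\delta_p\le8\cdot2^{\omega(D)}P=O(2^{\omega(D)}D^{1/8})$. It remains to apply Theorem~\ref{th.Siegel}, observing that $e^{1-n/2}\le1$ and that the sequence $c_n$ is bounded.
\end{proof}

The second bound is sharper, but it requires $K^*/K$ to have few generators.

\begin{lemma}\label{lem.explicit}
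Assume that $n-\ell(K)\ge2s$ for an integer $s\ge3$. Then, for each coset $C$ of level $e$,
\[
\bar r(C)\le c_n\,\frac{\zeta(s-1)}{\zeta(s)}\,e^{1-n/2}D^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $t\in\Q/\Z$ of order $p^j$, let $\sigma(t)$ be the mean value of $\exp(2\pi i\,tf(x))$ over $x\in K/p^jK$. By the orthogonality of characters, the $k$-th term in the definition of $\delta_p$ equals the sum of $\sigma(t)$ over all $t$ of order dividing $p^k$.

The number $|\sigma(t)|^2$ is the mean value of $\exp\bigl(2\pi i\,t(f(x+z)-f(x))\bigr)$ over all pairs $x,z$. For a fixed $z$, the mean value over $x$ vanishes unless $z\cdot K\subset p^j\Z$. Via $z\mapsto z/p^j$, such classes $z$ are identified with the elements of $K^*/K$ killed by $p^j$; there are at most $p^{j\ell(K)}$ of them. Hence $|\sigma(t)|\le p^{-js}$. With $\varphi$ denoting Euler's function, it follows that
\[
\prod_p\delta_p\le\prod_p\sum_{j\ge0}\varphi(p^j)\,p^{-js}=\frac{\zeta(s-1)}{\zeta(s)},
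\]
and Theorem~\ref{th.Siegel} applies.
\end{proof}

\section{Projective models}\label{sec.models}

\subsection{Picard lattices}\label{s.Picard}
The second cohomology of a $K3$-surface is the unimodular lattice $\mathbf L=2\mathbf E_8\oplus3\mathbf U$ of signature $(3,19)$. By the surjectivity of the period map, the Picard lattices of projective $K3$-surfaces are exactly the primitive hyperbolic sublattices of $\mathbf L$, see \cite[Corollary~1.9]{Morrison}. Each hyperbolic lattice of rank at most $10$ occurs \cite[Corollary~2.9]{Morrison}. Since $\mathbf L$ is unimodular, any primitive sublattice $K\subset\mathbf L$ satisfies
\begin{equation}\label{eq.length}
\ell(K)\le22-\rk K.
\end{equation}

\begin{theorem}[{Nikulin \cite[\S\S1.12, 1.13]{Nikulin}, see also \cite[Chapter~14]{Huybrechts}}]\label{th.U}
A Picard lattice of rank at least $12$ contains $\mathbf U$ as an orthogonal summand and is unique in its genus.
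\end{theorem}

\subsection{Smooth vectors}

\begin{definition}\label{def.smooth}
Let $N$ be a hyperbolic lattice. A primitive vector $h\in N$ of positive square is \emph{smooth} if there is no $v\in N$ such that either
\begin{enumerate}
\item $v^2=-2$ and $v\cdot h=0$, or
\item $v^2=0$ and $v\cdot h=2$.
\end{enumerate}
\end{definition}

We do not require $v$ to be primitive, so that isotropic vectors with $v\cdot h=1$ are excluded as well. If $h^2=2$, the second condition is redundant: for $v$ as in~(2), the vector $h-v$ is as in~(1).

\begin{theorem}[Saint-Donat \cite{SD}]\label{th.SD}
A primitive nef class $h\in\NS(X)$ of positive square defines a smooth model of $X$ if and only if $h$ is smooth.
\end{theorem}

Each vector of positive square is taken to a nef one by an isometry of $\NS(X)$, namely, by a product of reflections and, possibly, $-\mathrm{id}$. Isometries preserve smoothness. Therefore, $X$ has a smooth model of degree $2d$ if and only if $\NS(X)$ contains a smooth vector of square $2d$.

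\subsection{Varying the lattice}\label{s.vary}
Let $N$ be a hyperbolic lattice of rank at least $3$, and let $h\in N$ be a primitive vector of square $2d>0$. Put $K=h^\perp$ and use the notation of \S\ref{s.Siegel}. The group $G$ acts on $N\otimes\Q$, fixing $h$. For each $g\in G(\A)$, the lattice $gN$ is in the genus of $N$ and contains $h$ as a primitive vector of the same divisibility. Denote by $r_1(g)$ and $r_2(g)$ the numbers of vectors $v\in gN$ as in Definition~\ref{def.smooth}(1) and~(2), respectively. Thus, $h$ is smooth in $gN$ if and only if $r_1(g)=r_2(g)=0$.

\begin{lemma}\label{lem.count}
One has $r_1(g)=r(gK)$, where $K$ is regarded as a coset of level~$1$. Either $r_2$ vanishes identically, or $r_2(g)=r(gC)$ for a fixed coset $C$ of level~$d$.
\end{lemma}

\begin{proof}
The first statement is the definition. If $\dv h$ does not divide $2$, then $r_2=0$. Otherwise, the vectors $v\in N$ with $v\cdot h=2$ form a coset $v_0+K$. Their projections $w=v-h/d$ to $K\otimes\Q$ form a coset $C\subset K^*$, and
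\[
dw=dv-h\in K,\qquad q(w)=1/d-\tfrac12v^2.
\]
Hence $C$ is of level $d$, and $v^2=0$ if and only if $q(w)=1/d$. Since $g$ fixes $h$, the same construction applied to $gN$ results in $gC$.
\end{proof}

\section{Proofs}\label{sec.proofs}

\subsection{Proof of Theorem~\ref{th.degree}}\label{proof.degree}
We start with the statement underlying all three theorems.

\begin{proposition}\label{prop.key}
There is an absolute constant $D_0$ with the following property. Let $N$ be a hyperbolic lattice of rank at least $3$, and let $h\in N$ be a primitive vector of square $2d>0$ with $|\det h^\perp|>D_0$. Then $N$ contains a smooth vector of square $2d$. If we restrict to $\rk N\ge4$, the constant is effective.
\end{proposition}

\begin{proof}
We keep the notation of \S\ref{s.vary} and compare the measures of two subsets of $G(\Q)\backslash G(\A)$: the one where $gN\cong N$, and the one where $h$ is not smooth in $gN$.

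Consider the group
\[
\Theta=\A^\times\Big/\Bigl(\Q^\times\cdot(\A^\times)^2\cdot\prod_{p\nmid2D}\Z_p^\times\Bigr).
\]
Since $\A^\times=\Q^\times\cdot\prod_p\Z_p^\times$, it is a quotient of $\prod_{p\mid2D}\Z_p^\times/(\Z_p^\times)^2$, and $|\Theta|\le2^{\omega(D)+2}$. The kernel $G'$ of the homomorphism $G(\A)\to\Theta$ induced by $\theta$ is an open subgroup containing $G(\Q)$. Hence $G(\Q)\backslash G'$ has measure at least $2^{-\omega(D)-2}$.

We assert that $gN\cong N$ for all $g\in G'$. Modulo squares, $\theta(g)=au$ with $a\in\Q^\times$ and $u\in\prod_{p\nmid2D}\Z_p^\times$. By \S\ref{s.spinor}(c), there is $\gamma\in\SO(N\otimes\Q)$ with $\theta(\gamma)=a$. For $p\nmid2D$, Lemma~\ref{lem.det} gives $N_p=\Z_ph\oplus K_p$ with $K_p$ unimodular. By \S\ref{s.spinor}(b), there is $\kappa_p\in\SO(K_p)\subset\SO(N_p)$ with $\theta(\kappa_p)=u_p$. Let $\kappa_p=1$ for the other primes. Then $\kappa N=N$, and all spinor norms of $\gamma^{-1}g\kappa^{-1}$ are trivial. By Theorem~\ref{th.Eichler},
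\[
gN\cong\gamma^{-1}gN=\gamma^{-1}g\kappa^{-1}N\cong N.
\]

On the other hand, $r_1+r_2\ge1$ wherever $h$ is not smooth in $gN$. By Lemmas~\ref{lem.count} and~\ref{lem.general}, this set has measure at most $2B\,2^{\omega(D)}D^{-3/8}$. Since $4^{\omega(D)}=O(D^{1/8})$ with an effective constant, there is $D_0$ such that
\[
2B\,2^{\omega(D)}D^{-3/8}<2^{-\omega(D)-2}\qquad\text{for all }D>D_0.
\]
Then $h$ is smooth in $gN$ for some $g\in G'$, and an isometry $gN\to N$ takes $h$ to the required vector.
\end{proof}

Now, let $c=\max(2D_0,4)$. Assume that $h\in N=\NS(X)$ is a primitive vector of square $2d$ and that $\Delta>cd$. If $\rho\ge3$, then $|\det h^\perp|>D_0$ by~\eqref{eq.det}, and Proposition~\ref{prop.key} applies. If $\rho=2$, a vector $v$ as in Definition~\ref{def.smooth} would span with $h$ a sublattice of finite index and of determinant $-4d$ or $-4$. This contradicts $\Delta>4d$, so that $h$ itself is smooth. If $\rho=1$, the vector $h$ is smooth since $N$ is positive definite.\qed

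\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
The two assertions of the theorem are the subject of the next two propositions.

\begin{proposition}
For exceptional pairs $(N,d)$ with $\rk N\ge4$, the numbers $d$ and $\Delta$ are effectively bounded.
\end{proposition}

\begin{proof}
Let $D_0$ be the effective constant of Proposition~\ref{prop.key}, and let $(N,d)$ be exceptional. If $p\nmid\Delta$, then $N_p$ contains $\mathbf U\otimes\Z_p$ and, hence, the primitive vector $u_1+du_2$ of square $2d$. Thus, the local condition holds at all primes, and by Corollary~\ref{cor.local} there is a primitive $h\in N$ of square $2d$. Put $K=h^\perp$ and $D=|\det K|$. By Proposition~\ref{prop.key},
\begin{equation}\label{eq.all}
|\det(h')^\perp|\le D_0\quad\text{for \emph{every} primitive vector $h'\in N$ of square $2d$}.
\end{equation}
In particular, $D\le D_0$, and $\Delta\le2dD_0$ by~\eqref{eq.det}. It remains to bound $d$.

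Fix a prime $p$ and put $\alpha=v_p(2d)$. Let $y\in N_p$ be any primitive vector of square $2d$. Apply Corollary~\ref{cor.local} to $y$ at the prime $p$ and to $h$ at all other primes. By~\eqref{eq.det} and~\eqref{eq.all}, we get
\begin{equation}\label{eq.y}
p^{\,\alpha+v_p(\Delta)-2v_p(\dv y)}\le D_0.
\end{equation}
We choose $y$ of small divisibility.

If $p\nmid2D$, the lattice $K_p$ is unimodular of rank at least $3$. Hence it contains $\mathbf U\otimes\Z_p$, and we take $y=u_1+du_2$. Then $\dv y=1$, and \eqref{eq.y} gives $p^\alpha\le D_0$.

Assume that $p\mid2D$. Some entry $x\cdot x'$ of a Gram matrix of $K$ has valuation at most $v_p(D)$. Hence one of the vectors $w=x$, $x'$, $x+x'$ satisfies $v_p(w^2)\le v_p(2D)$. Let $j$ be the integer with $\alpha+3\le2j\le\alpha+4$. The number $1-p^{2j}w^2/2d$ is congruent to $1$ modulo $p^3$, so that it equals $a^2$ for some $a\in\Z_p^\times$. Put
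\[
y=ah+p^jw.
\]
Then $y^2=2d$, and $y$ is primitive since $y\equiv ah\bmod pN_p$. From $y\cdot w=p^jw^2$ we get $v_p(\dv y)\le j+v_p(2D)$, and Lemma~\ref{lem.det} gives $v_p(\Delta)\ge\alpha-v_p(D)$. As $v_p(2D)\ge1$, the exponent in~\eqref{eq.y} is at least
\[
2\alpha-v_p(D)-(\alpha+4)-2v_p(2D)\ge\alpha-7v_p(2D).
\]

In both cases, $p^\alpha\le D_0(2D_0)^7$. Thus, all prime powers dividing $2d$ are effectively bounded, and so is $d$.
\end{proof}

Since $\rk N\le20$, the finiteness follows.

\begin{proposition}
Let $p\equiv3\bmod4$ be a prime, and let $N=\langle2p\rangle\oplus\langle-2\rangle^{\oplus n}$, where $n=1$ or $2$. Then the pair $(N,p)$ is exceptional.
\end{proposition}

\begin{proof}
By \S\ref{s.Picard}, $N$ is a Picard lattice; its first generator is primitive of square $2p$. Let $h=(a,x_1,\ldots,x_n)$ be any primitive vector of square $2p$. Then $\sum x_i^2=p(a^2-1)$. Since $n\le2$ and $-1$ is not a square modulo $p$, all $x_i$ are divisible by $p$. Hence $\dv h=2p$, and $|\det h^\perp|=2^n$ by~\eqref{eq.det}. The only negative definite even lattice of rank $n\le2$ with this determinant is $\langle-2\rangle^{\oplus n}$. Therefore, $h$ is not smooth.
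\end{proof}

This completes the proof of Theorem~\ref{th.main}. For $n=2$ we have $\Delta=8d$, so that these examples also show that the bound in Theorem~\ref{th.degree} has the correct order of growth in $d$.

\subsection{Proof of Theorem~\ref{th.large}}\label{proof.large}
Let $\rho\ge12$. By Theorem~\ref{th.U}, the lattice $N=\NS(X)$ contains $\mathbf U$. The vector $h=u_1+du_2$ has square $2d$ and divisibility $1$, so that $K=h^\perp$ has $D=2d\Delta$. The first assertion follows from Proposition~\ref{prop.key}.

Assume that $\rho\ge15$. Since $N$ is unique in its genus, $gN\cong N$ for all $g\in G(\A)$, and it suffices to find any $g$ for which $h$ is smooth in $gN$. Put
\[
R(g)=\begin{cases}\frac12r_1(g),&\text{if $d=1$},\\[2pt]
\frac12r_1(g)+r_2(g),&\text{if $d\ge2$}.\end{cases}
\]
The vectors counted by $r_1$ come in pairs $\pm v$, so that $R(g)$ is a non-negative integer. If $R(g)=0$, then $h$ is smooth in $gN$; for $d=1$, see the observation after Definition~\ref{def.smooth}.

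We have $n=\rho-1$ and, by~\eqref{eq.length}, $n-\ell(K)\ge2(\rho-12)$. By Lemmas~\ref{lem.count} and~\ref{lem.explicit}, the mean value of $R$ is at most $\beta_\rho/\sqrt{2d\Delta}$, where
\[
\beta_\rho=c_{\rho-1}\cdot\frac{\zeta(\rho-13)}{\zeta(\rho-12)}\cdot\Bigl(\frac12+2^{(3-\rho)/2}\Bigr).
\]
Upper bounds for the three factors and for their product are collected in Table~\ref{tab.beta}. In each case, $\beta_\rho<b_\rho$. Hence, if $2d\Delta\ge b_\rho^2$, the mean value of $R$ is less than $1$, and $R$ has a zero.

\begin{table}[h]
\caption{Upper bounds for $\beta_\rho$ and its factors}\label{tab.beta}
\begin{tabular}{c|ccc|c}
\hline
$\rho$&$c_{\rho-1}$&$\zeta(\rho-13)/\zeta(\rho-12)$&$\frac12+2^{(3-\rho)/2}$&$\beta_\rho$\\
\hline
$15$&$536.95$&$1.3685$&$0.5157$&$378.95$\\
$16$&$517.87$&$1.1107$&$0.5111$&$293.99$\\
$17$&$481.96$&$1.0438$&$0.5079$&$255.52$\\
$18$&$433.85$&$1.0193$&$0.5056$&$223.59$\\
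$19$&$378.53$&$1.0090$&$0.5040$&$192.50$\\
$20$&$320.70$&$1.0043$&$0.5028$&$161.95$\\
\hline
\end{tabular}
\end{table}

Finally, let $\rho\le11$ and $d\ge1$, and take a prime $p>2d$. The quadratic space $\mathbf L/p\mathbf L$ has dimension $22$ and determinant $-1$; hence it is a sum of $11$ hyperbolic planes. Choose $a_1,\ldots,a_\rho\in\mathbf L$ whose reductions are linearly independent and span a totally isotropic subspace. Choose also a basis $y_1,\ldots,y_\rho$ of a hyperbolic sublattice of $\mathbf L$ of rank $\rho$. For a large integer $t$, the vectors $x_i=a_i+pty_i$ span a hyperbolic sublattice. Its primitive hull $N$ is a Picard lattice, see \S\ref{s.Picard}.

The vectors $x_i$ are independent modulo $p$, so that they form a basis of $N_p$. Hence all products in $N$ are divisible by $p$, and $N$ has no vector of square $2d$. Since $p\mid\det N$ and $p$ can be arbitrarily large, we obtain infinitely many such lattices.\qed

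\end{document}
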